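# The Loewner–Nirenberg problem for Ricci flow in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every compact Riemannian manifold with boundary of dimension $n\ge3$ is the initial datum of a canonical Ricci flow that is complete for all positive times. This flow is instantaneously asymptotically hyperbolic, and its conformal infinity is the conformal class of the initial boundary metric. In contrast with dimension two, completeness alone never gives uniqueness. For an open set of initial metrics, with no symmetry assumed, the normalized canonical flow converges to a Poincaré–Einstein filling of the boundary. This set contains all Euclidean and hyperbolic balls, and every strictly stable Poincaré–Einstein metric arises as a limit.

## 1. Introduction

Throughout, $\overline M$ is a compact connected manifold of dimension $n=m+1\ge3$, with interior $M$ and boundary $\Sigma\neq\emptyset$. The metric $g_0$ is smooth on $\overline M$ and induces $\gamma$ on $\Sigma$.

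Loewner–Nirenberg [LN] and Aviles–McOwen [AM] showed that $g_0$ is conformal to a complete metric of constant negative scalar curvature on $M$. G. Li [Li1, Li2] proposed a Ricci flow analogue as an approach to the Poincaré–Einstein filling problem: start from a metric that is regular up to the boundary, and flow to a complete Einstein metric with prescribed conformal infinity.

### Previous results

- Li proved such convergence for geodesic balls of constant negative curvature, with round boundary conformal class and suitable rotationally symmetric boundary mean curvature. The limit is hyperbolic space.
- Every surface admits an instantaneously complete Ricci flow (Giesen–Topping [GT]), and this flow is unique (Topping [To]).
- In higher dimensions, instantaneously complete flows are known where the equation reduces to a scalar one: the Yamabe flow [Sc], and the Kähler–Ricci and Chern–Ricci flows [GLS, HLT], with uniqueness in [HP]. I know of no earlier existence result for the Ricci flow even on the Euclidean $3$-ball.
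- Convergence to Poincaré–Einstein metrics is known for initial metrics that are already complete, under closeness assumptions [Ba, QSW, KY] or symmetry and curvature assumptions [BW]. The elliptic perturbation theory is due to Graham–Lee [GL], Biquard [Bi] and Lee [Lee].

We carry out Li's program without symmetry, replacing the boundary conditions by completeness, as in the original Loewner–Nirenberg problem. Formally this is the case of infinite boundary mean curvature. We make no claim about the problem with finite prescribed mean curvature.

### Definitions

An *admissible flow from $g_0$* is a smooth solution of $\partial_tg=-2\mathrm{Ric}$ on $M\times[0,T)$ with $g(0)=g_0$ that is complete for $t>0$ and has bounded curvature on compact subintervals of $(0,T)$. By [Shi, CZ], its germ at $t=0$ has a unique maximal extension.

Let $x$ be a boundary defining function and $g_{\rm ref}=x^{-2}g_0$. A tensor is $O_\infty(f)$ if it and each of its $g_{\rm ref}$-covariant derivatives is $O(f)$. A metric on $M$ is *asymptotically hyperbolic* (AH) with *conformal infinity* $[\gamma']$ if, in some smooth collar coordinates $(\rho,y)$, it equals
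$$\rho^{-2}(d\rho^2+\gamma')+O_\infty(x^\delta)\quad\text{for some }\delta>0 .$$
It is *Poincaré–Einstein* (PE) if also $\mathrm{Ric}=-mg$. Up to isometry, this includes every $C^2$ conformally compact Einstein metric with smooth conformal infinity [CDLS].

Put $(\mathring Rh)_{ij}=R_{ikjl}h^{kl}$, with $\mathring Rg=\mathrm{Ric}$. A PE metric is *strictly stable* if $P=\nabla^*\nabla-2\mathring R$ has a positive lower bound on $L^2$ symmetric $2$-tensors. This holds when the sectional curvature is nonpositive [Bi, Lee].

### Results

**Theorem A (existence).** Every $(\overline M,g_0)$ has a canonical admissible flow $g(t)$, which we call its *Loewner–Nirenberg (LN) flow*, with the following properties.

1. $|\mathrm{Rm}|\le C/t$ for small $t$. For every $t>0$ in the interval of existence, $g(t)/(2mt)$ is AH with conformal infinity $[\gamma]$.
2. Write $g_0=dr^2+\gamma_r$ in a collar. There are positive functions $\mathsf a,\mathsf b$, depending only on $n$, such that uniformly on the collar
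$$g(t)=(1+O(\sqrt t))\big(\mathsf a(r/\sqrt t)^2dr^2+\mathsf b(r/\sqrt t)^2\gamma_r\big).$$
Outside the collar, $g(t)=(1+O(\sqrt t))g_0$.
3. If $n\ge4$, it is the only admissible flow satisfying (2). For all $n\geq3$ it is characterized by a two-term expansion (Proposition 4.2).

**Theorem B (non-uniqueness).** Every $(\overline M,g_0)$ has an infinite-dimensional family of distinct admissible flows with $|\mathrm{Rm}|\le C/t$ for small $t$.

Put $t=e^{2m\tau}$ and $\tilde g(\tau)=g(t)/(2mt)$. Then
$$\partial_\tau\tilde g=-2E,\qquad E:=\mathrm{Ric}+m\tilde g,\qquad \partial_\tau E=\Delta_LE-2mE, \tag{1.1}$$
where $\Delta_L$ is the Lichnerowicz Laplacian. We say that $\tilde g$ *converges exponentially* to a PE metric $g_\infty$ if it exists for all large $\tau$ and $\tilde g(\tau)-g_\infty=O_\infty(e^{-\sigma\tau}x^\delta)$ for some $\sigma,\delta>0$.

Let $\mathcal U$ be the set of $g_0$ whose normalized LN flow converges exponentially to a strictly stable PE metric. The conformal infinity of the limit is then $[\gamma]$.

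**Theorem C (convergence).**

1. $\mathcal U$ is open in the $C^\infty(\overline M)$ topology.
2. On the ball, $\mathcal U$ contains every rotationally symmetric metric of nonpositive sectional curvature, and the limit is hyperbolic space.
3. For every strictly stable PE metric $g_+$ on any $M$, there is $g_0\in\mathcal U$ whose limit is isometric to $g_+$, with the same conformal infinity.

In particular, every small perturbation of a Euclidean ball, or of any ball considered in [Li1, Li2], flows to an Einstein filling of its boundary conformal class. For $n\ge4$ the limits are conformally compact in the usual $C^2$ sense (Proposition 5.3). For $n=3$ they are convex cocompact hyperbolic metrics. Some hypothesis on $g_0$ is necessary, because fillings need not exist [GH].

The proof attaches a non-gradient expanding soliton along $\Sigma$. Gluing expanders to singular initial data goes back to Gianniotis–Schulze [GS]. Here a first-order correction makes the error small enough to beat the growth rate given by the maximum principle.

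## 2. The boundary profile

Call a function of $s\in\mathbb R$ *rapid* if it and all its derivatives are $O(e^{-N|s|})$ as $s\to-\infty$, for every $N$.

Let $z(s)\in(0,1)$ solve $z'=-2wz$, where $w=-\sqrt{(z-1-\log z)/2}$, and put $p=\sqrt{z/2}$. The solution exists on $\mathbb R$ and increases from $0$ to $1$, with $1-z=O(e^{-s})$. Differentiating gives
$$p'=-wp,\qquad w'=\tfrac12-p^2. \tag{2.1}$$
Since $w'\to\frac12$ at $-\infty$, $p$ is rapid. Translate $s$ so that $w-s/2$ is rapid. Put $U=\int_{-\infty}^sp$, so that $U''+wU'=0$.

For a symmetric $m\times m$ matrix $A$ with $|A|^2=\operatorname{tr}A^2=1$, let
$$g_A=ds^2+\langle e^{2UA}dy,dy\rangle\quad\text{on }\mathbb R\times\mathbb R^m .$$
These are our expanders. For $m=1$ and $A=1$ one obtains the half-plane soliton of [TY]. If $c_i$ are the eigenvalues of $A$, the curvature operator is diagonal, with sectional curvatures
$$K_{ij}=-p^2c_ic_j,\qquad K_{0i}=wp\,c_i-p^2c_i^2. \tag{2.2}$$
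Let $A_0=I/\sqrt m$. For any metric, let $\Lambda$ denote the largest eigenvalue of $\mathring R$.

**Lemma 2.1.** For $g_{A_0}$ we have $2\Lambda\le1/\sqrt2$. If $n\ge4$, then $\sup2\Lambda<1/2$.

*Proof.* The curvature is the sum of the constant curvature $-p^2/m$ and the curvature $wp/\sqrt m$ on radial planes. The first contributes at most $(p^2/m)|h|^2$ to $\langle\mathring Rh,h\rangle$. The second contributes
$$\frac{2wp}{\sqrt m}\sum_i(h_{00}h_{ii}-h_{0i}^2)\le|w|p\,|h|^2 .$$
Hence $2\Lambda\le z/m+\sqrt{z(z-1-\log z)}$. Since $-\log z\le\frac12(z^{-1}-z)$, the square root is at most $(1-z)/\sqrt2$. This proves the first claim.

For $m\ge3$, the second claim reduces to the positivity of $\frac1{4z}+\frac23-\frac89z+\log z$ on $(0,1]$. The minimum is attained at $z=3/8$ or $z=1$, where the values are $1-\log\frac83>0$ and $\frac1{36}$. ∎

**Lemma 2.2.** There are solutions of
$$\phi''+w\phi'=\tfrac12\phi,\qquad \psi''+w\psi'=\big(\tfrac12+2p(p-w)\big)\psi \tag{2.3}$$
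such that $\phi-s$ and $\psi-s$ are rapid, and $\phi,\psi$ and all their derivatives are $O(e^{-U})$ for $s\ge0$.

*Proof.* Take $\phi=2(w-p)e^{-U}<0$. By (2.1), $\phi'=e^{-U}$, and the claims for $\phi$ follow.

For $\psi=\phi\vartheta$ the equation becomes $(\phi^2\vartheta'/p)'=2(p-w)\phi^2\vartheta$. Solve it on $s\le R$ with $\vartheta(R)=1$ and $\vartheta'(R)=0$. The solution is positive and decreasing, so
$$0\le-\frac{\vartheta'}{\vartheta}\le\frac p{\phi^2}\int_s^\infty2(p-w)\phi^2 .$$
The right side is rapid and independent of $R$. Normalize so that $\vartheta(-\infty)=1$, and let $R\to\infty$ along a subsequence. The limit satisfies $0<\vartheta\le1$ and approaches $1$ rapidly. The equation gives the derivative bounds. ∎

The function $w-\sqrt m\,p$ is negative, differs from $s/2$ by a rapid function, and tends to $-\sqrt{m/2}$ at $+\infty$. Hence there is a decreasing diffeomorphism $S:(0,\infty)\to\mathbb R$ with
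$$\xi S'(\xi)=2(w-\sqrt m\,p)(S(\xi)), \tag{2.4}$$
such that $S(\xi)+\xi$ decays rapidly as $\xi\to\infty$. Define $\mathsf a=-S'$ and $\mathsf b=e^{U\circ S/\sqrt m}$. Both tend rapidly to $1$ as $\xi\to\infty$. As $\xi\to0$, (2.4) gives, for some $\kappa=\kappa(n)>0$,
$$\mathsf a^2=2m\xi^{-2}(1+O(\xi)),\qquad \mathsf b^2=2m\kappa\,\xi^{-2}(1+O(\xi)). \tag{2.5}$$
The error bounds persist under repeated application of $\xi\partial_\xi$.

## 3. The approximate solution

The *defect* of a family of metrics $\bar g(t)$ and vector fields $V(t)$ is
$$\mathcal E=\partial_t\bar g+2\mathrm{Ric}(\bar g)-\mathcal L_V\bar g .$$
We write $T=\mathcal O(f)$ if $|\nabla^jT|\le C_jt^{-j/2}f$ for all $j$, with respect to the family under discussion.

Let $B$ be the outward shape operator of $\Sigma$, so that $\gamma_r=\gamma((I-2rB)\cdot,\cdot)+O(r^2)$. Let $A$ be a smooth field of symmetric endomorphisms of $T\Sigma$ with
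$$|A|=1,\qquad AB=BA,\qquad |A-A_0|\le\omega, \tag{3.1}$$
where $\omega=\omega(n)>0$ is small. The LN flow will correspond to $A=A_0$.

Put $\beta=\operatorname{tr}(AB)$, and choose the defining function $x$ so that $r=x-\beta(y)x^2/2$ near $\Sigma$. Then
$$g_0=g_*+O(x^2),\qquad g_*=e^{-2\beta x}dx^2+\gamma(e^{-2xB}\cdot,\cdot).$$

Write $\ell=\sqrt t$. On $\mathbb R\times\Sigma$, with primes denoting $\partial_s$, define
$$u=UA+\ell\big(\phi\,(B-\beta A)+\psi\beta A\big),\qquad \alpha=\ell\beta\psi,\qquad G=\gamma(e^{2u}\cdot,\cdot),$$
$$Z=w+\ell\beta(\psi'-2p\psi),\qquad X=Z-e^{-2\alpha}\operatorname{tr}u',$$
$$g^\flat=t\,e^{2\alpha}ds^2+G .$$
Let $G_0=G|_{\ell=0}$. Let $Y$ be the vector field tangent to the $\Sigma$-factor determined by
$$G_0(Y',\cdot)=p\,(2\operatorname{div}_{G_0}A-d\operatorname{tr}A),\qquad Y(+\infty)=0 .$$
If $A=A_0$, then $Y=0$. We pair $g^\flat$ with the vector field $t^{-1}X\partial_s+Y$.

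Transfer these objects to a collar by $s=S(\xi)$, where $\xi=x/\sqrt t$. By (2.4), this time-dependent identification preserves the defect if the vector field is replaced by
$$V^\flat=t^{-1}(X-w+\sqrt m\,p)\,\partial_s+Y .$$
Note that
$$X-w+\sqrt m\,p=(\sqrt m-\operatorname{tr}A)\,p+O(\ell e^{-U}). \tag{3.2}$$
For $\xi\ge1$, the tensor $g^\flat-g_*$ decays rapidly in $\xi$. There $V^\flat$ is a smooth field on the closed collar plus $t^{-1/2}$ times a rapidly decaying one.

Choose a cutoff $\chi$ with $\chi=0$ on $(0,1]$ and $\chi=1$ on $[2,\infty)$. Near $\Sigma$ put
$$\bar g=g^\flat+\chi(\xi)(g_0-g_*),\qquad V=V^\flat,\qquad \Phi=e^{-U/(2\sqrt m)} .$$
At a fixed small distance from $\Sigma$, interpolate these to $g_0$, $0$ and $1$, using a cutoff in $x$. Then $\Phi\asymp\min(1,\xi^{1/2})$.

**Lemma 3.1.** For small $t>0$ the metric $\bar g(t)$ is complete, and
$$\mathrm{Rm}=\mathcal O(t^{-1}),\qquad V=\mathcal O(t^{-1/2}),\qquad \mathcal E=\mathcal O(\Phi),$$
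$$2t\Lambda\le0.72,\qquad (\partial_t-V-\Delta-4\Lambda)\Phi^2\ge-1.7\,t^{-1}\Phi^2 .$$
If $A=A_0$ and $n\ge4$, then $2t\Lambda$ is bounded by a constant less than $1/2$.

*Proof.* **Step 1: the defect of $g^\flat$.** Consider a metric $N^2ds^2+G$, with unit normal $\nu$ and shape operator $\mathsf S$ along the slices. Its Ricci tensor is
$$\begin{aligned}
\mathrm{Ric}^T&=\mathrm{Ric}(G)-N^{-1}\mathsf S'-(\operatorname{tr}\mathsf S)\mathsf S-N^{-1}\nabla_G^2N,\\
\mathrm{Ric}(\nu,\nu)&=-N^{-1}\operatorname{tr}\mathsf S'-|\mathsf S|^2-N^{-1}\Delta_GN,\\
\mathrm{Ric}(\nu,\cdot)&=\operatorname{div}_G\mathsf S-d\operatorname{tr}\mathsf S .
\end{aligned}$$
Here $N=\ell e^\alpha$, and $\mathsf S=N^{-1}u'$ because $A$ and $B$ commute. Substituting gives
$$\tfrac t2\mathcal E^T=R_1+tT_1,\qquad \tfrac t2\mathcal E(\nu,\nu)=R_2+tT_2,\qquad \mathcal E(\partial_s,\cdot)|_{T\Sigma}=R_3,$$
where, with $d$ the differential along $\Sigma$,
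$$\begin{aligned}
R_1&=t\partial_tu-e^{-2\alpha}(u''-\alpha'u')-Zu',\\
R_2&=\tfrac12+t\partial_t\alpha-e^{-2\alpha}|u'|^2-Z'-Z\alpha',\\
R_3&=2e^\alpha(\operatorname{div}_G-d\operatorname{tr})(e^{-\alpha}u')-e^{2\alpha}dX-G(Y',\cdot),\\
T_1&=\mathrm{Ric}(G)-e^{-\alpha}\nabla^2_Ge^\alpha-\tfrac12\mathcal L_YG,\\
T_2&=-e^{-\alpha}\Delta_Ge^\alpha-Y\alpha .
\end{aligned}$$
At $\ell=0$, $R_1$ and $R_2$ vanish by (2.1), and $R_3$ vanishes by the choice of $Y$. Put $J=(\frac12+2p(p-w))\psi-\psi''-w\psi'$. The coefficients of $\ell$ in $R_1$ and $R_2$ are, respectively,
$$(\tfrac12\phi-\phi''-w\phi')(B-\beta A)+J\beta A\qquad\text{and}\qquad J\beta .$$
Both vanish by (2.3).

**Step 2: the region $s\ge0$.** Write $G=e^{2U/\sqrt m}\hat G$. Every coordinate derivative of $\hat G^{\pm1}$ is $O(e^{3\omega U})$. Hence $Y$ and its coordinate derivatives are $O(e^{(C_n\omega-2/\sqrt m)U})$. Taylor's theorem in $\ell$ gives
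$$|R_1|+|R_2|\le Ct\,e^{-U},\qquad N^{-1}|R_3|_G+|T_1|_G+|T_2|\le Ce^{(C_n\omega-1/\sqrt m)U}.$$
For small $\omega$ this yields $|\mathcal E|\le C\Phi$.

Near a point $(s_1,y_1)$, take coordinates $y$ orthonormal at $y_1$ and rescale by $y=y_1+\ell e^{-U(s_1)A(y_1)}\hat y$. Each $\hat y$-derivative gains a factor $\ell e^{(\omega-1/\sqrt m)U}$. So in the coordinates $(s,\hat y)$, the metric $g^\flat/t$ is within $O(\ell)$ of a copy of $g_{A(y_1)}$ in every $C^j$, and the bounds above hold for all derivatives.

**Step 3: the region $s\le0$.** Here $|\ell s|$ is bounded. Modulo rapid terms, $u=\ell sB$, $\alpha=\ell\beta s$ and $Z=s/2+\ell\beta$. For these expressions,
$$R_1=\ell^2\beta(e^{-2\alpha}-1)B,\qquad R_2=-\ell^2(e^{-2\alpha}|B|^2+\beta^2),\qquad R_3=O(\ell).$$
The remainders have rapid $\ell$-derivatives and vanish at $\ell=0$ to the orders found in Step 1. Also $T_1$ and $T_2$ are bounded. So the defect of $g^\flat$ is $\mathcal O(1)$.

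The added tensor $k=\chi(\xi)(g_0-g_*)$ satisfies $|\partial^jk|\le C_jx^{2-j}$ and $\partial_tk=\mathcal O(1)$. On its support,
$$|\partial^jg^\flat|+|\partial^{j-1}V|\le C_j(1+t^{-j/2}e^{-\xi})\qquad(j\geq1).$$
Therefore $k$ changes the curvature and the defect by $\mathcal O(1)$. In the last interpolation region and in the interior, everything is smooth up to $t=0$. This proves the first line of estimates. Completeness holds because $\bar g\ge ct\,ds^2$ for $s\geq0$.

**Step 4: the barrier.** In the collar, $t\,\mathrm{Rm}$ differs from the curvature of $g_{A(y)}$ by $o(1)$, uniformly as $t\to0$. Outside the collar it tends to zero. The bounds on $\Lambda$ follow from (2.2) and Lemma 2.1.

For a function $f(s)$ and the pair $(g^\flat,V^\flat)$,
$$t(\partial_t-V-\Delta)f=-e^{-2\alpha}(f''-\alpha'f')-Zf'.$$
For $f=\Phi^2$ this equals $-(p^2/m+o(1))\Phi^2$, and the cutoffs contribute $o(1)\Phi^2$. Since $p^2/m\le0.25$ and $4t\Lambda\le1.44$, the last inequality follows. ∎

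## 4. Proofs of Theorems A and B

### 4.1 A comparison lemma

The Ricci–DeTurck flow with background $(\bar g,V)$ is
$$\partial_tg=-2\mathrm{Ric}(g)+\mathcal L_{V+W}g,\qquad W^k=g^{ij}\big(\Gamma^k_{ij}(g)-\Gamma^k_{ij}(\bar g)\big).$$
Put $h=g-\bar g$. We use the following standard facts ([Shi], [Sim], [BK, Appendix A]) for complete backgrounds whose curvature, defect and vector field have bounded derivatives.

- The solution exists and is unique as long as $\sup|h|$ is small.
- It satisfies interior derivative estimates, and local estimates up to the initial time.
- Its pullback by the flow of $-(V+W)$ is a complete Ricci flow.

If the initial curvature is bounded, this Ricci flow has bounded curvature [Ch, Corollary 3.2]. It is therefore the unique such flow [CZ].

**Lemma 4.1.** Let the background be as above on $[t_0,t_1]$, where $t_0>0$, with $\mathrm{Rm},\mathcal E=\mathcal O(t^{-1})$. Suppose $0<\Phi\le1$ satisfies
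$$\sqrt t\,|\nabla\Phi|+t|\nabla^2\Phi|+t|(\partial_t-V)\Phi|\le C\Phi,\qquad (\partial_t-V-\Delta-4\Lambda)\Phi^2\ge-2\lambda t^{-1}\Phi^2 .$$
Let $\mu>\lambda$, $|h(t_0)|\le\zeta_0\Phi$ and $|\mathcal E|\le e_0\Phi$. Then the solution exists and satisfies
$$|h|\le\zeta(t)\Phi,\qquad \zeta(t)=(t/t_0)^\mu\zeta_0+C_1e_0\int_{t_0}^t(t/t')^\mu\,dt',$$
as long as $\zeta\le\eta_0$. The constants $C_1,\eta_0>0$ depend only on $n$, $\mu-\lambda$ and the scale-invariant bounds assumed.

*Proof.* Pull back so that $V=0$. The equation for $h$ is
$$\partial_th=g^{ab}\nabla_a\nabla_bh+2\mathring Rh-\mathrm{Ric}\circ h-h\circ\mathrm{Ric}-\mathcal E+O\big(|\nabla h|^2+|\mathrm{Rm}||h|^2\big).$$
In $\partial_t|h|^2$ the Ricci terms cancel against the variation of $\bar g$. For small $|h|$ the gradient terms have a good sign. Hence
$$(\partial_t-g^{ab}\nabla_a\nabla_b)|h|^2\le(4\Lambda+C|h|/t)|h|^2+C_1|\mathcal E||h| .$$
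Replacing $\Delta$ by $g^{ab}\nabla_a\nabla_b$ in the inequality for $\Phi^2$ costs at most $C|h|\Phi^2/t$. Since $\zeta'=\mu\zeta/t+C_1e_0$, the function $\zeta^2\Phi^2$ is a supersolution while $|h|\le2\eta_0$, provided $\eta_0$ is small. The maximum principle for bounded functions and a continuity argument finish the proof. ∎

### 4.2 Existence

Use the background of Section 3. Apply Lemma 4.1 with $h(t_0)=0$, $\lambda=0.85$ and $\mu=0.9$. Because $\mu<1$, we obtain $|h|\le Ct\Phi$ on $[t_0,T]$, with $C$ and $T$ independent of $t_0$. Let $t_0\to0$ along a subsequence. The local estimates give a solution that is smooth on $M\times[0,T]$, with
$$h=\mathcal O(t\Phi),\qquad W=\mathcal O(\sqrt t\,\Phi). \tag{4.1}$$

On $\{t\le x^2\}$, the background rescaled to the length scale $x$ is uniformly smooth up to $t=0$. So $x^j|\partial^jh|\le C_j$ there. Interpolating with $|h|\le Cx^2$ gives $x^j|\partial^jh|\le C_jx$, and hence
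$$x^j|\partial^jW|\le C_j\qquad(t\le x^2). \tag{4.2}$$

We must check that the flow $F_t$ of $-(V+W)$, with $F_0=\mathrm{id}$, consists of diffeomorphisms onto $M$. The field is smooth up to $t=0$ in the interior and bounded on positive time intervals. So trajectories exist forward from $t=0$, and backward to every positive time. By (2.4), (3.2) and (4.1),
$$t\,|(V+W)\log x|\le(C_n\omega+C\sqrt t)(1+\xi)^{-1}.$$
Thus $d\log\xi/d\log t\le-1/4$ along trajectories, and therefore $\int_0(1+\xi)^{-1}dt/t<\infty$. So $\log x$ stays bounded as $t\to0$, and every backward trajectory ends in $M$.

It follows that
$$g(t)=F_t^*(\bar g+h)$$
is an admissible flow from $g_0$ with $|\mathrm{Rm}|\le C/t$. **The LN flow is the maximal extension of this flow for $A=A_0$.**

### 4.3 Asymptotics

Let $A=A_0$. The metric $\bar g/(t+x^2)$ is uniformly equivalent to $g_{\rm ref}$, with bounded derivatives. By (3.2), (4.1) and (4.2),
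$$V+W=\begin{cases}O_\infty(x^{-1}),&t\le x^2,\\ O_\infty(x^{1/2}t^{-3/4}),&t\ge x^2.\end{cases}$$
The time integral of this bound is $O(\sqrt t\,\Phi)$. So in unit-size charts of $g_{\rm ref}$, the map $F_t$ differs from the identity by $O(\sqrt t\,\Phi)$ in every $C^j$.

In particular $g=(1+O(\sqrt t))\bar g$. This gives Theorem A(2), because $r=x(1+O(x))$ and $\mathsf a-1$, $\mathsf b-1$ decay rapidly. By (2.5), for fixed small $t$,
$$g(t)/(2mt)=x^{-2}(dx^2+\kappa\gamma)+O_\infty(x^{1/2}). \tag{4.3}$$
This persists as long as the flow exists. Indeed, the maximum principle for (1.1), with barrier $Ce^{C\tau}x^{1/2}$, and interior estimates give $E=O_\infty(x^{1/2})$ on compact time intervals. Integrating $\partial_\tau\tilde g=-2E$ proves Theorem A(1).

### 4.4 Uniqueness and continuous dependence

**Proposition 4.2.** Let $A=A_0$, and let $g'$ be an admissible flow from $g_0$. Suppose there are times $t_j\to0$ and diffeomorphisms $\Psi_j$ of $M$, tending locally uniformly to the identity, such that
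$$\sup|\Psi_{j*}g'(t_j)-\bar g(t_j)|_{\bar g}=O(t_j^{q}).$$
Assume $q=1$, or $q=1/2$ and $n\ge4$. Then $g'$ is the LN flow.

*Proof.* After composing with $F_{t_j}^{-1}$, we may replace $\bar g$ by the LN flow $g$. By Lemma 3.1 and (4.1), $g$ satisfies $2t\Lambda\le\lambda<q$ on some interval $(0,T]$.

Apply Lemma 4.1 with background $g$, $\Phi=1$, $\mu\in(\lambda,q)$ and initial metric $\Psi_{j*}g'(t_j)$. The solutions satisfy $|h_j|\le Ct_j^{q-\mu}$ on $[t_j,T]$, and so $|W_j|\le Ct_j^{q-\mu}(t-t_j)^{-1/2}$. Hence, for fixed $t$, there are $(1+o(1))$-bi-Lipschitz maps $(M,g'(t))\to(M,g(t))$ that converge locally uniformly to the identity. The two distance functions therefore agree. ∎

This proves Theorem A(3). Changing the cutoffs changes $\bar g$ by $O(t)$, so the LN flow depends only on $g_0$. **Theorem A is proved.**

**Proposition 4.3.** Let $g_0^i\to g_0$ smoothly, and suppose the LN flow $g$ exists on $[t_1,t_2]$, where $t_1>0$. Then for large $i$ so do the LN flows $g^i$. On this interval $g^i\to g$ in every $C^j(M,g_{\rm ref})$, and $|E(\tilde g^i)|\le Cx^{1/2}$ uniformly in $i$.

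*Proof.* For small times, all the estimates above are uniform in $i$. Any local subsequential limit of the tensors $h^i$ satisfies (4.1), so it yields the LN flow by Proposition 4.2. Thus $g^i\to g$ locally smoothly. The uniform expansion (4.3) makes the convergence global at each small positive time.

To reach $t_2$, apply Lemma 4.1 with background $g$ and $\Phi=1$. The perturbations and their DeTurck fields tend to zero in every $C^j$. The bound on $E$ propagates as in Section 4.3. ∎

### 4.5 Proof of Theorem B

On some nonempty open subset of $\Sigma$, $B$ has a smooth orthonormal eigenframe. Take $A$ diagonal in this frame and equal to $A_0$ outside a compact subset. Since $m\ge2$, this gives an infinite-dimensional family satisfying (3.1).

It remains to recover $A$ from the flow of Section 4.2. Rescale parabolically at a boundary point $y_1$. The metrics $\bar g+h$ converge to $t\,ds^2+\gamma(e^{2UA(y_1)}\cdot,\cdot)$. By (3.2), (4.1) and (4.2), the fields $V+W$ converge on $\{x>0,\ t\ge0\}$ to
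$$t^{-1}(\sqrt m-\operatorname{tr}A(y_1))\,p\,\partial_s .$$
This field is normal and independent of the tangential variables. Hence, as $t\to0$, the tangential part of $g(t)$ at $(r,y)=(\sqrt t,y_1)$ converges to $\gamma(e^{2cA(y_1)}\cdot,\cdot)$ for some $c>0$. Since $|A(y_1)|=1$, this determines $A(y_1)$. ∎

## 5. Stability at large times

Let $g_+$ be a strictly stable PE metric and fix $0<\delta<1$. We need stability under perturbations of size $x^\delta$, which need not lie in $L^2$. We use Agmon weights centered at each point; compare the hybrid norms of [HJ].

**Lemma 5.1.** There are $\eta_1,\sigma,C>0$ with the following property. Let $h$ be a bounded smooth solution on $M\times[0,\tau_1]$ of
$$\partial_\tau h=-Ph+c_2^{ij}\nabla_i\nabla_jh+c_1*\nabla h+c_0*h,\qquad \|c_i(\tau)\|_{C^1}\le\eta_1 .$$
If $|h(0)|\le x^\delta$, then $|h(\tau)|\le Ce^{-\sigma\tau}x^\delta$.

*Proof.* Choose $a$ with $\max(\delta,\frac m2-\delta)<a<\frac m2$. Then $4a>m$. Let $Q(v)=\langle Pv,v\rangle_{L^2}$.

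*Coercivity.* For a smoothly compactifiable AH metric, the essential spectrum of $-\Delta_L+2m$ is $[m^2/4,\infty)$ [Lee, Proposition D]. Our metric is $C^2$-asymptotic to such a metric. So there is $c>0$ with $Q(v)\ge(a^2+c)\|v\|^2$ for all $v$ supported sufficiently near infinity.

Take $\chi_1^2+\chi_2^2=1$, where $\chi_1$ has compact support $K$, $\chi_2$ is supported in that neighborhood of infinity, and both gradients are small. We have
$$Q(v)=\sum_i\big(Q(\chi_iv)-\||\nabla\chi_i|v\|^2\big).$$
Apply strict stability to $\chi_1v$. Then take a convex combination with the inequality $Q(v)\ge\|\nabla v\|^2-C\|v\|^2$. For some $\sigma>0$ this gives
$$Q(v)\ge a^2\int_{M\setminus K}|v|^2+2\sigma\|v\|_{H^1}^2. \tag{5.1}$$

*The weight.* Fix $q\in M$ and put
$$f=a\min\{\operatorname{dist}(q,\cdot),\ \operatorname{dist}(q,K)+\operatorname{dist}(K,\cdot)\}.$$
Then $|\nabla f|\le a$, $f$ is constant on $K$, and $f\ge a\operatorname{dist}(q,\cdot)-C$.

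Near the boundary, the distance between $(x,y)$ and $(x',y')$ satisfies the standard estimate $e^{\operatorname{dist}}\asymp(x+x'+|y-y'|)^2/(xx')$. Writing $x_q=x(q)$ and integrating first along $\Sigma$, we get
$$\int_M e^{-2f}x^{2\delta}\le Cx_q^{2a}\int_0^\infty(x_q+x)^{m-4a}x^{2a+2\delta-m-1}dx\le Cx_q^{2\delta}. \tag{5.2}$$
The last integral converges by the choice of $a$.

*Decay.* The maximum principle gives $|h|\le e^{C\tau}x^\delta$. This handles $\tau\le1$. By (5.2) it also shows that $v=e^{-f}h$ lies in $L^2$. For small $\eta_1$, (5.1) gives
$$\tfrac12\tfrac d{d\tau}\|v\|^2\le-Q(v)+\int|\nabla f|^2|v|^2+C\eta_1\|v\|_{H^1}^2\le-\sigma\|v\|^2 .$$
Thus $\|h(\tau)\|_{L^2(B(q,1))}\le Ce^{-\sigma\tau}x_q^\delta$. Local parabolic estimates give the pointwise bound. ∎

**Proposition 5.2.** There is $\eta>0$ such that the following holds for every bounded-curvature normalized Ricci flow $\tilde g$ of AH metrics.

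(a) If $|F_*\tilde g(\tau_0)-g_+|\le\eta x^\delta$ for some diffeomorphism $F$, then $\tilde g$ converges exponentially to a metric isometric to $g_+$.

(b) If $\|\tilde g-g_+\|_{C^3}\le\eta$ on $[\tau_0,\tau_0+1]$ and $|E(\tau_0)|\le\eta x^\delta$, then $\tilde g$ converges exponentially to a strictly stable PE metric.

*Proof.* Take $\tau_0=0$.

(a) Run the normalized DeTurck flow with background $g_+$. Lemma 4.1 gives $|h|\le C\eta x^\delta$ for $\tau\le1$. Afterwards, as long as $\sup|h|$ stays below a fixed small constant, $\|h\|_{C^2}$ is small and the equation has the form in Lemma 5.1. Hence $|h|\le C\eta e^{-\sigma\tau}x^\delta$. For small $\eta$ this closes the continuity argument, and all derivatives decay in the same way. The DeTurck diffeomorphisms therefore converge.

These maps and $F$ are uniformly bi-Lipschitz, and $|\log x|$ is comparable to the distance from a base point near infinity. So in the original gauge, $E$ and its covariant derivatives are $O(e^{-\sigma\tau}x^{\delta'})$ for some $\delta'>0$. Now integrate $\partial_\tau\tilde g=-2E$.

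(b) As long as $\|\tilde g-g_+\|_{C^3}$ stays below a fixed small constant, equation (1.1) for $E$ has the form in Lemma 5.1. Together with interior estimates, this gives
$$|\nabla^jE|\le C_j\eta e^{-\sigma\tau}x^\delta\qquad(\tau\ge1).$$
Integration gives $\|\tilde g-g_+\|_{C^3}\le C\eta$, which closes the continuity argument and proves convergence. Strict stability is preserved under $C^2$-small perturbations. ∎

**Proof of Theorem C(1).** Let $g_0\in\mathcal U$ have limit $g_+$, with a decay exponent $\delta$ that we may take less than $1/2$. For large $\tau_0$, the hypotheses of (b) hold with $\eta/2$ in place of $\eta$. Suppose $g_0^i\to g_0$. By Proposition 4.3, $\tilde g^i\to\tilde g$ in $C^3$ on $[\tau_0,\tau_0+1]$, and $x^{-\delta}|E^i-E|\to0$ uniformly. So (b) applies to $\tilde g^i$ for large $i$. ∎

The next statement shows that the limits are conformally compact in the usual sense. Its proof follows the gauge argument of [CDLS].

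**Proposition 5.3.** If $n\ge4$, a strictly stable PE metric is isometric to a $C^{2,1/2}$ conformally compact metric, by a map extending continuously to the identity on $\Sigma$.

*Proof.* Near $\Sigma$ let $g_1=\rho^{-2}(d\rho^2+\gamma'-\rho^2\mathsf P)$, where $\mathsf P$ is the Schouten tensor of $\gamma'$. Then $E(g_1)=O_\infty(x^3)$. Glue $g_1$ to $g_+$ far out. For small $\delta$ and fixed large $j$, this makes $g_1-g_+$ arbitrarily small in $x^\delta C^{j+3}$.

The linearized harmonic map operator $\Delta-m$ on vector fields is invertible between Hölder spaces with this small weight, by the maximum principle. The implicit function theorem gives a harmonic diffeomorphism $F=\exp v:(M,g_+)\to(M,g_1)$ with $v\in x^\delta C^{j+1,1/2}$. Then $h=F_*g_+-g_1$ satisfies
$$(-\Delta_L+2m)h=O(x^3)+\text{terms at least quadratic in }(h,\nabla h,\nabla^2h).$$
By strict stability, this operator has no $L^2$ kernel. So it is an isomorphism between weighted Hölder spaces for all weights in $(0,m)$ [Lee, Theorem C and Proposition D]. Repeatedly doubling the weight gives $h\in x^{5/2}C^{j,1/2}$, which proves the claim. ∎

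## 6. Balls and the horoball

Consider warped products with warping function $b$ and an $m$-dimensional fiber of curvature $k\in\{0,1\}$. Dots denote derivatives with respect to outward arclength. The tangential sectional curvature is $L=(k-\dot b^2)/b^2$. Let $D=-\ddot b/b-L$. Under Ricci flow (see [AK]),
$$\dot L=2(\dot b/b)D,\qquad (\partial_t-\Delta)\log b=-(m-1)kb^{-2},$$
$$(\partial_t-\Delta)L=2mL^2+(2D+4kb^{-2})D, \tag{6.1}$$
$$(\partial_t-\Delta)D=(4mL-2nkb^{-2})D. \tag{6.2}$$

We treat two initial metrics:

- a rotationally symmetric ball with $L\le0$, where $k=1$;
- the horoball $g_H=dr^2+e^{-2r}|dy|^2$ on $[0,\infty)\times\mathbb R^m$, where $k=0$.

The construction of Sections 3–4 applies unchanged to the horoball, since all the local bounds are uniform. In both cases it preserves the symmetry. The following argument adapts [BW].

**Lemma 6.1.** In both cases the LN flow exists for all time, with $\dot b>0$ and $|\mathrm{Rm}|\le C/t$. With $\tilde b=b/\sqrt{2mt}$, for $t\ge1$ we have
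$$\frac{g(t)}{2mt}=\frac{d\tilde b^2}{k-2mtL\,\tilde b^2}+\tilde b^2g_{\rm fiber},\qquad |2mtL+1|\le\frac Ct\min(1,\tilde b^{-1/2}). \tag{6.3}$$

*Proof.* We have $B=\varkappa I$ with $\varkappa>0$. In the collar, the metric $\bar g+h$ satisfies
$$\dot b/b=e^{-\alpha}\Big(\frac p{\sqrt{mt}}+\varkappa\psi'\Big)+O(x+\sqrt t),\qquad b\ge b|_{\Sigma,\,t=0}-O(x+\sqrt t),$$
and $\alpha=O(x+\sqrt t)$. The function $\psi'$ is bounded and tends to $1$ at $-\infty$, while $p$ is positive and increasing. Hence $\dot b/b\ge\varkappa-o(1)$ as $(x,t)\to0$. Combining this with smooth convergence in the interior, we get $\dot b>0$ for small $t$, and
$$\limsup_{t\to0}\ \sup L(t)\le\sup L(g_0).$$

Where $\dot b>0$, the last term of (6.1) is a drift term for $L$. At the center of the ball, the resulting operator is the radial Laplacian in dimension $n+2$ plus a bounded drift. Moreover, $L\to-1/(2mt)$ at the AH end. So the maximum principle compares $L$ with solutions of $y'=2my^2$, and gives
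$$-1/(2mt)\le L\le0 .$$
For the horoball it gives $L\le-1/(1+2mt)$. For the ball, the strong maximum principle gives $\sup L<0$ at positive times. In both cases $\dot b>0$ persists, and $L\le-1/(2mt+C)$ after any fixed positive time.

By (6.2), $\sup|D|$ is nonincreasing. So the curvature stays bounded and the flow exists for all time.

For $t\ge1$ we have $4mL\le-2/t+C/t^2$. Also $\Theta=\tilde b^{-1/2}$ satisfies
$$(\partial_t-\Delta)\Theta=\Big(\frac{(2m-3)k}{4b^2}+\frac1{4t}+\frac L4\Big)\Theta\ge0 .$$
By (4.3), $|D|\le C\min(1,\Theta)$ at $t=1$. Hence (6.2) gives $|D|\le Ct^{-2}\min(1,\Theta)$. Integrating $b\,\partial_bL=2D$ from $b=\infty$ gives $|L+1/(2mt)|\le Ct^{-2}\Theta$. The bound $Ct^{-2}$ follows from the two-sided estimate on $L$. ∎

**Proof of Theorem C(2).** For $k=1$, (6.3) shows that the normalized metric is within $Ct^{-1}(1+\tilde b)^{-1/2}$ of the hyperbolic metric $d\tilde b^2/(1+\tilde b^2)+\tilde b^2g_{S^m}$. Apply Proposition 5.2(a) at a large time. ∎

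## 7. Proof of Theorem C(3)

Write $g_+=\rho^{-2}(d\rho^2+\gamma')+O_\infty(\rho^{\delta_1})$. For small $\epsilon$, use a cutoff in $\log\rho$ to define a metric $g^\epsilon$ equal to $\rho^{-2}(d\rho^2+\gamma')$ for $\rho\le\epsilon^{1/3}$, and to $g_+$ for $\rho\ge2\epsilon^{1/3}$.

Let $g_0$ be the restriction of $g^\epsilon$ to $\overline M_\epsilon=\{\rho\ge\epsilon\}\cong\overline M$. With $r=\log(\rho/\epsilon)$,
$$g_0=dr^2+e^{-2r}\epsilon^{-2}\gamma'\qquad\text{for }0\le r\le\tfrac23|\log\epsilon| .$$
Put $R=\frac12|\log\epsilon|$ and $T=\epsilon^{-\theta}$. We choose $\theta\le1/8$ small, then $\delta<\min(\theta,\delta_1)$ small, and finally $\epsilon$. The exponents $N,N'$ below are independent of these choices. We will verify the hypothesis of Proposition 5.2(a) at time $T$.

**Step 1: the horoball flow deep inside.** Let $g^H(t)=a^2dr^2+b^2|dy|^2$ be the LN flow of the horoball, and put
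$$\mathsf F=\mathrm{Ric}+\frac m{1+2mt}\,g^H .$$
This tensor vanishes at $t=0$ and satisfies $\partial_t\mathsf F=\Delta_L\mathsf F-\frac{2m}{1+2mt}\mathsf F$.

On $r\ge1$ the curvature is at most $C/(1+t)$, with the corresponding derivative bounds. So there
$$(\partial_t-\Delta)|\mathsf F|^2\le\frac C{1+t}|\mathsf F|^2,\qquad (\partial_t-\Delta)b^2=4Lb^2\ge-\frac C{1+t}b^2,$$
and $(1+t)^{-C}\le be^r\le(1+t)^C$. The maximum principle, with barrier a large multiple of $(1+t)^{C'}b^2$, gives $|\mathsf F|\le C(1+t)^Ne^{-r}$.

Interpolate this with the curvature derivative bounds, and integrate
$$\partial_t\frac{g^H}{1+2mt}=-\frac{2\mathsf F}{1+2mt}.$$
For small $\theta$ we obtain, in every $C^j(g_H)$,
$$\mathsf F=O(\epsilon^{1/4}),\qquad \frac{g^H}{1+2mt}-g_H=O(\epsilon^{1/4})\qquad(|r-R|\le2,\ t\le T). \tag{7.1}$$

**Step 2: a long-time approximate solution.** Define
$$\hat g(t)=\begin{cases}a^2dr^2+b^2\epsilon^{-2}\gamma',&r\le R,\\ (1+2mt)g_0,&r\ge R+1,\end{cases}$$
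and interpolate by a cutoff in $r$. In this section let $\Phi=(1+\chi(b)b)^{-\delta}$ on $r\le R$, extended by $1$.

Take $V=0$. On $r\le R$ the defect is $2\mathrm{Ric}(\gamma')$, whose norm is $O(\epsilon^2b^{-2})$, and $b\ge c\sqrt{\epsilon(1+t)}$ there. On the remaining region use (7.1) and the definition of $g^\epsilon$. With $c_1=\min(1/4,\delta_1/3)$, we get
$$\mathrm{Rm}(\hat g)=\mathcal O(t^{-1}),\qquad \mathcal E=\mathcal O\big(\epsilon^{c_1}(1+t)^{-1}\Phi\big)\qquad(0<t\le T).$$

The quantities $|\nabla\log b|^2$, $|\nabla^2\log b|$ and $|\partial_t\log b|$ are at most $C/t$. So the weight contributes only $O(\delta)$ to $\lambda$ in Lemma 4.1. By Lemma 3.1 and (4.1) for the horoball, Lemma 4.1 applies with $\lambda=0.85$ on a fixed interval $(0,t_*]$. It applies with some $\lambda=N'$ on $[t_*,T]$.

**Step 3: comparison with the LN flow $g$ of $g_0$.** Near the boundary, the approximate solutions of Section 3 for $g_0$ and $g_H$ differ only by the substitution of $\epsilon^{-2}\gamma'$ for $|dy|^2$. The gauge map $F_t$ of the horoball is radial. It is $\mathrm{id}+O(t)$ near $r=1$, where we cut it off.

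Apply (4.1) to both flows. For small $t_0$, it shows that $g(t_0)$ is isometric to a metric within $C_\epsilon t_0\Phi$ of $\hat g(t_0)$. Choose $t_0$ with $C_\epsilon t_0^{0.1}\le\epsilon^{c_1}$. Apply Lemma 4.1 on $[t_0,t_*]$ with $\mu=0.9$, and then on $[t_*,T]$ with $\mu=N'+1$. It follows that $g$ exists up to time $T$, and that $g(T)$ is isometric to $\hat g(T)+h$, where
$$|h|\le C\epsilon^{c_1}T^{N'+2}\Phi\le C\epsilon^\theta\Phi,$$
provided $\theta$ is small.

**Step 4: comparison with $g_+$.** At time $T$, put $\rho'=\epsilon/\tilde b$ on $r\le R$. By (6.3),
$$\frac{\hat g(T)}{2mT}=\rho'^{-2}\Big(\frac{d\rho'^2}{-2mTL}+\gamma'\Big),\qquad |2mTL+1|\le C\epsilon^\theta\min\big(1,(\rho'/\epsilon)^{1/2}\big).$$
By (7.1), $\log(\rho'/\rho)=O(\epsilon^\theta)$ in $C^1$ on $R-1\le r\le R$. Interpolating there between $\rho'$ and $\rho$ gives a diffeomorphism $F:M_\epsilon\to M$ with
$$\Big|F_*\frac{\hat g(T)+h}{2mT}-g^\epsilon\Big|\le C\epsilon^\theta\min\big(1,(\rho/\epsilon)^\delta\big)\le C\epsilon^{\theta-\delta}\rho^\delta .$$
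Also $|g^\epsilon-g_+|\le C\epsilon^{(\delta_1-\delta)/3}\rho^\delta$. Both coefficients of $\rho^\delta$ tend to zero with $\epsilon$. Proposition 5.2(a) now shows that $g_0\in\mathcal U$, with limit isometric to $g_+$. Its boundary metric is $\epsilon^{-2}\gamma'$, so the conformal infinity is $[\gamma']$. ∎
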